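\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}(r,\varepsilon)}
\newcommand{\head}[1]{\par\bigskip{\bf #1}}
\newcommand{\sect}[2]{\par\bigskip\bigskip\setcounter{section}{#1}%
\setcounter{equation}{0}{\large\bf #1. #2}\par\bigskip}

\begin{document}

\title{\bf Sampling the blocks of a pairing, and a short proof\\
of the limit theorem for z-circular systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mingo and Nica proved that normalized sums of random unitaries, which
commute up to independent phases of mean $z$ and satisfy a Haar condition,
converge in distribution to a $z$-circular system. We give a short,
self-contained proof. A moment of order $2p$ of the sums, with $k$ terms
each, is written exactly as a sum over pairings of integrals over the
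$p$-dimensional unit cube. The $z$-circular moment has the same form, and
the integrands agree outside a set of volume at most $\binom{p}{2}/k$.

The same argument gives the quantitative version of the theorem, with a
smaller constant. We also deduce the version for a single infinite sequence
of unitaries, with one of its hypotheses removed.
\end{abstract}

\sect{1}{Introduction and statement of the results}

The introduction has four parts:

\medskip

1.1 $z$-circular systems.

1.2 The asymptotic model.

1.3 Refinements of Theorem 1.2.2.

1.4 The method of proof.

\head{1.1 z-circular systems} were defined by Mingo and Nica \cite{MN}, for
$z$ in the open unit disc. At $z=0$ they are Voiculescu's circular systems
\cite{V}. At a real value $z=q$ they are the $q$-circular systems, which live
on the $q$-Fock space of Bo\.zejko and Speicher \cite{BS}. For general $z$
they are specified by their moments, as follows.

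\head{1.1.1 Notations.} We write $[n]=\{1,\ldots,n\}$, and $\mathcal{S}_p$
for the group of permutations of $[p]$. Let $r=(r_1,\ldots,r_n)\in[s]^n$ and
$\ee:[n]\to\{1,*\}$. In sums and products of numbers, $*$ counts as $-1$.

A {\em pairing} of $[n]$ is a partition $\pi=\{B_1,\ldots,B_p\}$ into
two-element blocks. We always write $B_l=\{a_l,b_l\}$, with $a_l<b_l$ and
$a_1<\cdots<a_p$. Let $\PP$ be the set of pairings such that
$r_{a_l}=r_{b_l}$ and $\ee(a_l)\neq\ee(b_l)$ for all $l$. Each of these is a
bijection between $\ee^{-1}(1)$ and $\ee^{-1}(*)$, so there are at most $p!$
of them.

For $l<m$, the blocks $B_l$ and $B_m$ {\em cross} if $a_l<a_m<b_l<b_m$. Given
$\sigma\in\mathcal{S}_p$, the {\em orientation} of this crossing is
\begin{equation}\label{orient}
\ee(a_l)\,\ee(a_m)\,\mathrm{sign}\bigl(\sigma(m)-\sigma(l)\bigr)\in\{1,-1\}.
\end{equation}
The numbers of crossings of each orientation are denoted by
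$cr_{\pm}(\pi,\ee,\sigma)$; this is Equation (1.16) of \cite{MN}. We put
\[
g(\pi,\sigma)\ :=\ z^{cr_+(\pi,\ee,\sigma)}\ \overline{z}^{\,cr_-(\pi,\ee,\sigma)} .
\]

\head{1.1.2 Definition.} The {\em $z$-circular moments} are $M_z(r,\ee):=0$
for odd $n$, and
\begin{equation}\label{limit}
M_z(r,\ee)\ :=\ \sum_{\pi\in\PP}\ \frac{1}{p!}\sum_{\sigma\in\mathcal{S}_p}
g(\pi,\sigma)\qquad\mbox{for } n=2p.
\end{equation}
For each $k\geq1$, let $c_{1;k},\ldots,c_{s;k}$ lie in a unital $C^*$-algebra
with a state $E_k$. These families {\em converge in distribution to a
$z$-circular system} if
$E_k(c_{r_1;k}^{\ee(1)}\cdots c_{r_n;k}^{\ee(n)})\to M_z(r,\ee)$ for all
$n,r,\ee$.

\head{1.2 The asymptotic model.} Let $(\Omega,\mathcal{F},P)$ be a
probability space, and let $\varphi$ be a state on a separable unital
$C^*$-algebra $\A$. The bounded measurable functions $f:\Omega\to\A$ form a
$C^*$-algebra, in which moments are taken with respect to the state
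\[
E(f)\ :=\ \int_\Omega\varphi(f(\omega))\,dP(\omega).
\]
Its unitary elements are called {\em random unitaries}.

\head{1.2.1 Definition.} Let $(\rho_{i,j})_{1\leq i<j\leq N}$ be random
variables on $\Omega$ of modulus one. Random unitaries $U_1,\ldots,U_N$ are
{\em $(\rho_{i,j})$-commuting} if $U_iU_j=\rho_{i,j}U_jU_i$ on $\Omega$
whenever $i<j$. They form a {\em Haar family} if
\begin{equation}\label{haar}
\varphi\bigl(U_1(\omega)^{\lambda_1}\cdots U_N(\omega)^{\lambda_N}\bigr)=0
\end{equation}
for all $\omega\in\Omega$ and all non-zero $\lambda\in\mathbb{Z}^N$. They form
an {\em $L$-mimic} of a Haar family if (\ref{haar}) holds for all $\omega$
and all non-zero $\lambda$ with $\max_i|\lambda_i|<L$. When $N=ks$, the
{\em averages} of the family are
\begin{equation}\label{avg}
X_r\ :=\ \frac{1}{\sqrt{k}}\sum_{t=1}^{k}U_{r+(t-1)s},\qquad 1\leq r\leq s.
\end{equation}

Our object is a short proof of the main result of \cite{MN}.

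\head{1.2.2 Theorem} {\em (\cite{MN}, Theorem 1.5.3).} Fix $|z|<1$ and
$s\geq1$. For each $k\geq1$ take:

(a) independent random variables $(\rho_{i,j;k})_{1\leq i<j\leq ks}$ of
modulus one and mean $z$;

(b) a $(\rho_{i,j;k})$-commuting Haar family $U_{1;k},\ldots,U_{ks;k}$.

\noindent
The spaces $(\Omega,\mathcal{F},P)$ and $(\A,\varphi)$ may depend on $k$.
Then, as $k\to\infty$, the averages of these families converge in
distribution to a $z$-circular system.

\bigskip

For real $z=q$ we have $g(\pi,\sigma)=q^{cr(\pi)}$, where $cr(\pi)$ is the
total number of crossings. This is the $q$-circular case, which includes
Proposition 1.3.5 of \cite{MN}.

\head{1.3 Refinements of Theorem 1.2.2.} We will prove the theorem in the
following quantitative form.

\head{1.3.1 Proposition.} Let $|z|<1$ and $\delta\geq0$, and let $k,s,L$ be
positive integers. Let $(\rho_{i,j})_{1\leq i<j\leq ks}$ be independent, of
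modulus one, with $|\int\rho_{i,j}\,dP-z|\leq\delta$. Let $X_1,\ldots,X_s$ be
the averages of a $(\rho_{i,j})$-commuting $L$-mimic of a Haar family. Let
$n<L$, $r\in[s]^n$ and $\ee:[n]\to\{1,*\}$.

$1^o$ If $n$ is odd, then $E(X_{r_1}^{\ee(1)}\cdots X_{r_n}^{\ee(n)})=0$.

$2^o$ If $n=2p$, then
\begin{equation}\label{bound}
\Bigl|\,E(X_{r_1}^{\ee(1)}\cdots X_{r_n}^{\ee(n)})-M_z(r,\ee)\,\Bigr|
\ \leq\ p!\,\binom{p}{2}\Bigl(\frac{2}{k}+\delta\Bigr).
\end{equation}

Theorem 1.2.2 follows by taking $\delta=0$ and $L=n+1$, and letting
$k\to\infty$. The conclusion equally follows if $\delta=\delta_k\to0$ and
$L=L_k\to\infty$, which is Proposition 1.6.1 of \cite{MN}. Since
$p!\,p(p-1)<(2p+1)!$, we also recover Proposition 1.6.2 of \cite{MN}, where
the bound is $(2p+1)!\,(1/k+\delta)$ and $k>p$ is assumed.

The remaining refinement in \cite{MN} concerns averages taken from one
infinite sequence.

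\head{1.3.2 Proposition.} Fix $|z|<1$ and $s\geq1$. Let
$(\rho_{i,j})_{1\leq i<j}$ be independent and of modulus one, and let
$(U_i)_{i\geq1}$ be $(\rho_{i,j})$-commuting random unitaries. Assume that
for all $\delta>0$ and $L\geq1$ there is an $m_o$ such that, whenever
$m_o\leq i<j$, we have $|\int\rho_{i,j}\,dP-z|\leq\delta$ and
$U_i,\ldots,U_j$ is an $L$-mimic of a Haar family. Then the averages of
$U_1,\ldots,U_{ks}$ converge in distribution to a $z$-circular system.

\bigskip

This is Proposition 1.6.3 of \cite{MN} without its hypothesis (d), which
requires (\ref{haar}) for every initial segment of the sequence whenever some
$\lambda_i$ is $\pm1$ or $\pm2$.

\head{1.4 The method of proof.} The usual proof of a non-commutative central
limit theorem groups the terms of a moment according to the partition of
$[n]$ which records equal indices. It then shows, class by class, that only
pairings matter, and finally finds the asymptotics of each pairing. This is
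the scheme of Speicher \cite{S}, who treated random commutation signs; see
also \cite{SW} for a general theorem and \cite{B} for real commutation
coefficients. Oriented crossings arise in this circle of ideas in \cite{MN},
and again in Alahmade's work \cite{A} on spreadable sequences with a
unimodular parameter.

In \cite{MN} the scheme takes seven steps, which treat four classes of
partitions and combine three errors. It is supported by an inductive
commutation lemma, and by two-sided estimates for the number of index tuples
with prescribed order and residues.

We also expand the moment, but we do not classify its terms by partitions.
Each surviving term is instead shared equally among the pairings that fit it.
This gives the exact formula (\ref{exact}), which for every $k$ has the same
index set $\PP$ as the limit. We then read both the indices of the blocks and
the permutation $\sigma$ from one random point of the unit cube. Thus there
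is no separate estimate for larger blocks, and tuples of prescribed order
are never counted. In Theorem 1.2.2 the whole error comes from one event,
that two of $p$ uniform samples from $[k]$ coincide.

\head{1.4.1 Remarks.} $1^o$ The phase of a term is found by looking at two
unitaries at a time (Lemma 2.2). This is the algebraic form of a familiar
fact: the flux of a constant magnetic field through a lattice loop is the sum
of the fluxes through its projections on the coordinate planes. Parisi
\cite{P} used that fact, in a leading-order computation with random fluxes
$\pm B$, to obtain the weights $(\cos B)^{cr(\pi)}$; see his Equation (10)
and Section 3.3.

$2^o$ The bound $\binom{p}{2}/k$ is the classical comparison of sampling with
and without replacement, used for instance in the theory of graph limits
\cite{LS}. Integrals over the unit cube indexed by pairings appear as limit
moments in the central limit theorem of C\'ebron, Oliveira Santos and Youssef
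\cite{CSY}, for real symmetric kernels.

\bigskip

Section 2 contains the proof of Proposition 1.3.1, and hence of the theorem.
Proposition 1.3.2 is deduced in Section 3. No result from the papers cited
above is used.

\sect{2}{An exact moment formula, and the proof of the theorem}

Let $U_1,\ldots,U_N$ be $(\rho_{i,j})$-commuting. With
$\rho_{j,i}:=\overline{\rho_{i,j}}$ for $i<j$, the commutation relations give
\begin{equation}\label{comm}
U_i^{\alpha}U_j^{\beta}\ =\ \rho_{i,j}^{\,\alpha\beta}\,U_j^{\beta}U_i^{\alpha},
\qquad i\neq j,\quad \alpha,\beta\in\{1,-1\}.
\end{equation}

\head{2.1 Notations.} A {\em word} is a string
$w=U_{i_1}^{\ee(1)}\cdots U_{i_n}^{\ee(n)}$. Words are counted as strings,
although we use the same symbol for the product. Let $\lambda_i$ be the sum
of the exponents of the letters of index $i$, and call $w$ {\em balanced} if
all the $\lambda_i$ vanish. Let $w_{i,j}$ be the word obtained from $w$ by
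keeping only the letters of index $i$ or $j$.

\head{2.2 Lemma.} $1^o$ Every word satisfies
$w=c(w)\,U_1^{\lambda_1}\cdots U_N^{\lambda_N}$, where $c(w)$ is a random
scalar of modulus one.

$2^o$ If $w$ is balanced, then the $w_{i,j}$ are random scalars and
$w=\prod w_{i,j}$, the product being over the pairs $i<j$ of indices that
occur in $w$.

\head{Proof.} Sort the word by exchanging two adjacent letters whenever the
left one has the larger index. Two letters are exchanged once if they start
in the wrong order, and never otherwise. By (\ref{comm}), $1^o$ holds with
\[
c(w)\ =\ \prod_{a<b,\ i_a>i_b}\rho_{i_a,i_b}^{\,\ee(a)\ee(b)} .
\]
Grouping the factors by the set $\{i_a,i_b\}$ gives $c(w)=\prod c(w_{i,j})$.
If $w$ is balanced then so is each $w_{i,j}$, and $1^o$ says that $w=c(w)I$
and $w_{i,j}=c(w_{i,j})I$. {\bf QED}

\head{2.3 Proof} {\em of Proposition 1.3.1.}

\medskip

{\em Step 1. The exact formula.} The product
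$X_{r_1}^{\ee(1)}\cdots X_{r_n}^{\ee(n)}$ is $k^{-n/2}$ times the sum of the
words $w=U_{i_1}^{\ee(1)}\cdots U_{i_n}^{\ee(n)}$ with $i_a\in[ks]$ and
$i_a\equiv r_a \pmod s$. Here $|\lambda_i|\leq n<L$, so Lemma $2.2.1^o$ and
(\ref{haar}) give $E(w)=0$ unless $w$ is balanced. Balanced words have even
length, which proves part $1^o$. From now on $n=2p$.

Say that a pairing {\em fits} $w$ if each block joins two letters with the
same index and opposite exponents, and let $\mu(w)$ be the number of such
pairings. They all belong to $\PP$, and $\mu(w)\geq1$ exactly when $w$ is
balanced. A given $\pi\in\PP$ fits precisely $k^p$ of our words: for
$t\in[k]^p$, it fits the word $w(\pi,t)$ in which both positions of $B_l$
carry the index
\[
j_l\ :=\ r_{a_l}+(t_l-1)s,\qquad 1\leq l\leq p .
\]
As $(\pi,t)$ varies, each balanced word $w$ is therefore listed $\mu(w)$
times. Hence
\begin{equation}\label{exact}
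E(X_{r_1}^{\ee(1)}\cdots X_{r_n}^{\ee(n)})
=\sum_{\pi\in\PP}\frac{1}{k^p}\sum_{t\in[k]^p}f(\pi,t),
\qquad f(\pi,t):=\frac{E(w(\pi,t))}{\mu(w(\pi,t))}.
\end{equation}
Since words are unitaries, $|f(\pi,t)|\leq1$.

\medskip

{\em Step 2. The terms with distinct $t_1,\ldots,t_p$.} For such a $t$, let
$\sigma(l)$ be the rank of $t_l$ in increasing order. We claim that
\begin{equation}\label{generic}
|f(\pi,t)-g(\pi,\sigma)|\ \leq\ \binom{p}{2}\delta .
\end{equation}
As $(t_l-1)s<j_l\leq t_ls$, the $j_l$ are distinct and ordered like the
$t_l$. In particular $\mu(w(\pi,t))=1$. Put $V_l=U_{j_l}^{\ee(a_l)}$. For
$l<m$, the letters of index $j_l$ or $j_m$ form one of the words
\[
V_lV_l^{-1}V_mV_m^{-1},\qquad V_lV_mV_m^{-1}V_l^{-1},\qquad
V_lV_mV_l^{-1}V_m^{-1}.
\]
The first two equal $I$, and the third occurs exactly when $B_l$ and $B_m$
cross. So Lemma $2.2.2^o$ and (\ref{comm}) give
\[
w(\pi,t)\ =\ \Bigl(\prod_{l<m,\ B_l\text{ crosses }B_m}
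\rho_{j_l,j_m}^{\,\ee(a_l)\ee(a_m)}\Bigr)\,I .
\]
Each factor is $\rho_{\min(j_l,j_m),\max(j_l,j_m)}$ raised to the power
(\ref{orient}). Its mean is thus within $\delta$ of $z$ for a positive
crossing, and within $\delta$ of $\overline{z}$ for a negative one. The
factors are independent, because the sets $\{j_l,j_m\}$ are different, and
there are at most $\binom{p}{2}$ of them. Now (\ref{generic}) follows from
the telescoping inequality
$|\prod u_\nu-\prod v_\nu|\leq\sum|u_\nu-v_\nu|$ for numbers in the closed
unit disc.

\medskip

{\em Step 3. Sampling.} Choose $x$ uniformly in $(0,1]^p$. Put
$t_l(x)=\lceil kx_l\rceil$, and let $\sigma_x(l)$ be the rank of $x_l$ (ties
among the $x_l$ have probability zero). Then $t(x)$ is uniform on $[k]^p$
and $\sigma_x$ is uniform on $\mathcal{S}_p$. Subtracting (\ref{limit}) from
(\ref{exact}), we get
\[
E(X_{r_1}^{\ee(1)}\cdots X_{r_n}^{\ee(n)})-M_z(r,\ee)
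=\sum_{\pi\in\PP}\int_{(0,1]^p}\bigl(f(\pi,t(x))-g(\pi,\sigma_x)\bigr)\,dx .
\]
Where the $t_l(x)$ are distinct, their ranks are given by $\sigma_x$, and
(\ref{generic}) bounds the integrand. The rest of the cube has volume at most
$\binom{p}{2}/k$, since each event $t_l(x)=t_m(x)$ has probability $1/k$;
there the integrand has modulus at most $2$. The sum has at most $p!$ terms,
and (\ref{bound}) follows. {\bf QED}

\head{2.4 Remark.} The order $1/k$ in (\ref{bound}) cannot be improved. For a
Haar family, (\ref{exact}) gives $E(X_1X_1^*X_1X_1^*)=2-1/k$, while the
corresponding $z$-circular moment is $2$.

\sect{3}{Averages taken from one infinite sequence}

In Proposition 1.3.2 no Haar condition is imposed on the first few unitaries.
The Cauchy--Schwarz inequality allows us to discard them.

\head{3.1 Proof} {\em of Proposition 1.3.2.} Fix $n,r,\ee$ and $\delta>0$.
Take $m_o$ for this $\delta$ and for $L=n+1$, and fix an integer $h$ with
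$hs\geq m_o$. For $k\geq h+2$, split the averages (\ref{avg}) as
\[
X_v=Y_v+\frac{1}{\sqrt{k}}\sum_{t=1}^{h}U_{v+(t-1)s},\qquad
Y_v:=\frac{1}{\sqrt{k}}\sum_{t=h+1}^{k}U_{v+(t-1)s},\qquad v\in[s].
\]
The elements $\sqrt{k/(k-h)}\;Y_v$ are the averages of
$U_{hs+1},\ldots,U_{ks}$, a family to which Proposition 1.3.1 applies. Hence,
with $C_n$ depending only on $n$,
\begin{equation}\label{tail}
\limsup_{k\to\infty}\
\bigl|E(Y_{r_1}^{\ee(1)}\cdots Y_{r_n}^{\ee(n)})-M_z(r,\ee)\bigr|
\ \leq\ C_n\delta .
\end{equation}

The difference
$X_{r_1}^{\ee(1)}\cdots X_{r_n}^{\ee(n)}-Y_{r_1}^{\ee(1)}\cdots Y_{r_n}^{\ee(n)}$
is a sum of $(h+1)^n-1$ terms $k^{-d/2}Z$. In each term $d\geq1$, and $Z$ is
a product, in some order, of $d$ letters of index at most $hs$ and of
$b=n-d$ factors of the form $Y_v$ or $Y_v^*$.

Expand $Z^*Z$ as $k^{-b}$ times a sum of words. In each word $\lambda_i=0$
for $i\leq hs$, because the contributions of $Z$ and $Z^*$ cancel. Of the
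$2b$ letters of larger index, $b$ have exponent $1$ and $b$ have exponent
$*$, so $|\lambda_i|\leq b<L$ for $i>hs$. By Lemma $2.2.1^o$ and the
$L$-mimic property of $U_{hs+1},\ldots,U_{ks}$, only balanced words
contribute to $E(Z^*Z)$. There are at most $b!\,k^b$ of these: each arises by
matching those $b$ starred letters with the $b$ unstarred ones, and choosing
one of at most $k$ indices for every matched pair. Therefore
\[
|E(Z)|^2\ \leq\ E(Z^*Z)\ \leq\ b!\ \leq\ n! .
\]
So the moment of the $X$'s and that of the $Y$'s differ by at most
$(h+1)^n\sqrt{n!/k}$, which tends to $0$. Thus (\ref{tail}) holds with the
$X$'s in place of the $Y$'s, and $\delta>0$ was arbitrary. {\bf QED}

\end{document}
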